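\documentclass{amsart}
\usepackage{amssymb,amscd}

\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\supp}{supp}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\jz}{$\{\vee,0\}$}
\newcommand{\jzu}{$\{\vee,0,1\}$}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\Vert #1\Vert}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\br}{\boldsymbol{r}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{Huhn}{Huhn's Theorem}
\newtheorem*{GLW}{Congruence Amalgamation Theorem}
\newtheorem*{RTW}{The R\r u\v zi\v cka--T\r uma--Wehrung Theorem}
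\newtheorem*{Holland}{Holland's Theorem}

\theoremstyle{definition}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\begin{document}

\title[Ideal lattices of lattice-ordered groups]
{Congruence amalgamation and ideal lattices of lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 06F15, 06B15; Secondary: 06A12, 06E15, 08A30}
\keywords{Lattice-ordered group, ideal, congruence, amalgamation, ladder,
distributive}

\begin{abstract}
P.~R\r u\v zi\v cka, J.~T\r uma, and F.~Wehrung asked whether every
distributive algebraic lattice with $\aleph_1$ compact elements is the ideal
lattice of a lattice-ordered group; they had settled the cases $\aleph_0$ and
$\aleph_2$. We show that congruence amalgamation fails for lattice-ordered
groups, and that a form of it holds for Boolean spaces with homeomorphisms.
This has two consequences:
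\begin{enumerate}
\item The answer to the question is negative.
\item The answer becomes positive if one new element is allowed: every
distributive algebraic lattice with at most $\aleph_1$ compact elements is
the lattice of \emph{proper} ideals of a normal-valued lattice-ordered group.
Here $\aleph_1$ cannot be replaced by $\aleph_2$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Many representation theorems for distributive algebraic lattices reach as far
as $\aleph_1$ and no further. Their prototype is a result of
A.P. Huhn~\cite{Huhn}:

\begin{Huhn}
Every distributive algebraic lattice with at most $\aleph_1$ compact elements
is isomorphic to the congruence lattice of a lattice.
\end{Huhn}

The bound is sharp, by F. Wehrung~\cite{CLP} and
P. R\r u\v zi\v cka~\cite{Ruz}.

G. Gr\"atzer, H. Lakser, and F. Wehrung~\cite{GLW} derived Huhn's Theorem
from the following generalization of a result of J. T\r uma~\cite{Tuma}. We
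write $\Conc L$ for the \jz-semilattice of compact congruences of $L$.

\begin{GLW}
Suppose we are given lattice homomorphisms $L_0\to L_1$ and $L_0\to L_2$, a
finite distributive lattice $E$, and \jz-homomorphisms $\Conc L_1\to E$ and
$\Conc L_2\to E$ that induce the same map on $\Conc L_0$. Then the two lattice
homomorphisms can be completed to a commutative square, with last corner $L$,
so that $\Conc L\cong E$ and the new maps induce the given maps into $E$.
\end{GLW}

The amalgam is built for one join-irreducible element of $E$ at a time. It is
then used at every node of a $2$-ladder, an index lattice of cardinality
$\aleph_1$ in which no element has more than two lower covers. Amalgamation
along ladders also yields the analogues of Huhn's Theorem for ideals of regular
rings (F. Wehrung~\cite{Reg}) and for normal subgroups of groups
(P. R\r u\v zi\v cka, J. T\r uma, and F. Wehrung~\cite{RTW}).

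Lattice-ordered groups (\emph{$\ell$-groups}, for short) have resisted this
approach. The congruences of an $\ell$-group $G$ correspond to its
\emph{ideals}, that is, to its convex normal $\ell$-subgroups. These form a
distributive algebraic lattice $\Id G$. The following is proved in~\cite{RTW}:

\begin{RTW}\hfill
\begin{enumerate}
\item Every distributive algebraic lattice with countably many compact
elements is isomorphic to $\Id G$, for some $\ell$-group $G$.
\item There is a distributive algebraic lattice with $\aleph_2$ compact
elements that is not isomorphic to the congruence lattice of any algebra with
permutable congruences, in particular, of any $\ell$-group.
\end{enumerate}
\end{RTW}

The remaining case is posed in~\cite{RTW} as an open problem: \emph{Is every
distributive algebraic lattice with $\aleph_1$ compact elements the ideal
lattice of an $\ell$-group?} The difficulty is that $\ell$-groups do not have
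the amalgamation property (K.R. Pierce~\cite{Pierce}). The ideal lattices of
\emph{abelian} $\ell$-groups have since been characterized by
F. Wehrung~\cite{Spec} in the countable case, and by M. Plo\v s\v cica and
F. Wehrung~\cite{PW} up to $\aleph_1$ compact elements. They form a much
smaller class, which omits even some finite distributive lattices. To our
knowledge, the problem for arbitrary $\ell$-groups has remained open.

Pierce's result leaves room for amalgamating well-chosen $\ell$-groups along
well-chosen maps. We first show that no choice will do. Let $S_0=\two^4$ have
atoms $\ba_1$, $\ba_2$, $\ba_3$, $\bb$, let $S_1=\two^2$ have atoms $\bp$,
$\bq$, let $S_2=\two^3$ have atoms $\br_1$, $\br_2$, $\br_3$, and let
$S_3=\two$. Consider the commutative square of \jzu-homomorphisms
\begin{equation}\label{E:square}
\begin{CD}
S_0 @>{\varphi_1}>> S_1\\
@V{\varphi_2}VV @VV{\psi_1}V\\
S_2 @>>{\psi_2}> S_3
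\end{CD}
\end{equation}
in which
\[
\varphi_1(\ba_i)=\bp,\qquad \varphi_1(\bb)=\bq,\qquad
\varphi_2(\ba_i)=\br_i,\qquad \varphi_2(\bb)=1,
\]
and $\psi_1$, $\psi_2$ send every nonzero element to $1$. Let $\Idc$ be the
functor that assigns to an $\ell$-group its \jz-semilattice of compact ideals.

\begin{theorem}\label{T:square}
There is no commutative square of $\ell$-groups and $\ell$-homomorphisms whose
image under $\Idc$ is isomorphic to \eqref{E:square}.
\end{theorem}

The proof of Theorem~\ref{T:square} involves only finitely many elements of
each $\ell$-group. Because of this, it also solves the problem:

\begin{theorem}\label{T:no}
There is a distributive algebraic lattice $D$ with $\aleph_1$ compact elements
and with a compact unit such that $D\not\cong\Id G$, for every $\ell$-group
$G$.
\end{theorem}

The obstruction disappears if conjugations are replaced by automorphisms
acting from outside. In that setting we prove an amalgamation theorem
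(Theorem~\ref{T:amalg} below), and the ladder argument of~\cite{GLW} gives:

\begin{theorem}\label{T:action}
Let $D$ be a distributive algebraic lattice with at most $\aleph_1$ compact
elements. Then the free group $\Gamma$ of rank $\aleph_1$ acts by automorphisms
on an abelian $\ell$-group $A$, with $|A|\leq\aleph_1$, so that the lattice of
$\Gamma$-invariant ideals of $A$ is isomorphic to $D$.
\end{theorem}

Making these automorphisms inner costs exactly one more ideal. Let $D^\top$
denote the lattice $D$ with a new largest element adjoined.

\begin{theorem}\label{T:yes}
Let $D$ be a distributive algebraic lattice with at most $\aleph_1$ compact
elements. Then $D^\top\cong\Id G$, for some normal-valued $\ell$-group $G$ of
cardinality~$\aleph_1$. The conclusion fails, even for arbitrary $\ell$-groups,
for some distributive algebraic lattice $D$ with $\aleph_2$ compact elements.
\end{theorem}

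So for algebraic lattices with at most $\aleph_1$ compact elements and a
completely join-irreducible unit, distributivity characterizes the ideal
lattices of $\ell$-groups. By Theorem~\ref{T:no}, the condition on the unit
cannot be dropped.

Besides the method of~\cite{GLW}, we borrow two ideas. The semilattice that we
build from \eqref{E:square} in Section~\ref{S:no} is a \emph{condensate}, a
construction due to P. Gillibert~\cite{Gill} and developed by P. Gillibert and
F. Wehrung~\cite{GW}. The map $\mu$ of Section~\ref{S:limit} is a measure of
the kind that H. Dobbertin~\cite{Dobb} constructed by means of ladders; our
task is to carry enough automorphisms along with it. For countable
semilattices, such group actions can be obtained from
F. Wehrung~\cite[Chapter~4]{BIS}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
The two-element chain is denoted by $\two$. For a finite distributive lattice
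$E$, we write $\J(E)$ for the set of its nonzero join-irreducible elements.
They are join-prime, and every element of $E$ is a join of some of them.

A \jz-semilattice is \emph{distributive}, if $s\leq t_1\vee t_2$ implies that
$s=s_1\vee s_2$, for some $s_1\leq t_1$ and $s_2\leq t_2$. An algebraic lattice
is isomorphic to the ideal lattice of its semilattice of compact elements, and
it is distributive exactly when this semilattice is.

\subsection{Lattice-ordered groups}
For the facts in this subsection, see M.R. Darnel~\cite{Darnel} or
A.M.W. Glass~\cite{Glass}. We write $\ell$-groups multiplicatively, with
identity~$e$, except for groups of integer-valued functions. We put
$G^+=\{\,g\in G\mid g\geq e\,\}$ and $|g|=g\vee g^{-1}$. Elements $g$ and $h$
are \emph{disjoint}, in notation $g\perp h$, if $|g|\wedge|h|=e$. The set of
all elements disjoint from $h$ is denoted by $h^\perp$.

Let $\gen{g}$ be the ideal generated by $g$. The compact ideals of $G$ are
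the $\gen{g}$ with $g\in G^+$, and an $\ell$-homomorphism $f$ induces the map
$\Idc f\colon\gen{g}\mapsto\gen{f(g)}$. For $a$, $b\in G^+$ and
$F\subseteq G$, we write $a\preceq_F b$, if
\[
a\leq (f_1bf_1^{-1})\cdots(f_nbf_n^{-1}),
\quad\text{for some }n\geq1\text{ and }f_1,\dots,f_n\in F.
\]
Then $a\in\gen{b}$ if and only if $a\preceq_G b$.

If two ideals $I$ and $I'$ have trivial intersection, then every element of
$I$ is disjoint from every element of $I'$. If, in addition, $I\vee I'=G$, then
$G$ is the direct product of the $\ell$-groups $I$ and $I'$.

An $\ell$-group is \emph{normal-valued}, if $xy\leq y^2x^2$, for all
$x$, $y\geq e$.

We shall use the representation theorem of W.C. Holland~\cite{Holland}:

\begin{Holland}
Every $\ell$-group embeds into the $\ell$-group of all order-automorphisms of
some chain, with the lattice operations computed pointwise.
\end{Holland}

\subsection{Ordered free groups}
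By an \emph{order} on a group we mean a total order invariant under
multiplication on both sides. Every free group has one (see~\cite{Glass}).
Noncommutative ordered groups with no nontrivial proper convex normal subgroup
go back to A.H. Clifford~\cite{Clifford}. We need one that is free, and we
include a proof without claiming novelty.

\begin{lemma}\label{L:free}
Every free group $\Gamma$ of infinite rank has an order such that, for all
$g$, $h\in\Gamma$ with $g>e$, some conjugate of $g$ is greater than $h$.
\end{lemma}

\begin{proof}
Fix an auxiliary order $\sqsubset$ on $\Gamma$ and distinct members
$t_0,t_1,\dots$ of a free basis. Let $\Gamma_n$ be generated by all members of
the basis except $t_n,t_{n+1},\dots$. We order $\Gamma_0$ by $\sqsubset$, and
we extend this order to each $\Gamma_n$ in turn.

Let $\Gamma_n$ be ordered. Form the restricted wreath product $H$ of $\Gamma_n$
by an infinite cyclic group with generator $t$. Its elements are the products
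$ut^m$, where $m\in\ZZ$ and $u\colon\ZZ\to\Gamma_n$ has finite support, and
$u\mapsto tut^{-1}$ raises all indices by one. Declare $ut^m>e$, if $m>0$, or
if $m=0$ and the nontrivial coordinate of $u$ with the largest index is
positive. This is an order on $H$.

Let $\pi\colon\Gamma_{n+1}\to H$ be the homomorphism that identifies
$\Gamma_n$ with the coordinate of index $0$ and sends $t_n$ to $t$. For
$g\in\Gamma_{n+1}$, declare $g>e$, if $\pi(g)>e$, or if $\pi(g)=e$ and
$e\sqsubset g$. This is an order on $\Gamma_{n+1}$ extending that of
$\Gamma_n$. If $g$, $h\in\Gamma_n$ and $g>e$, then the leading coordinate of
$\pi(t_ngt_n^{-1}h^{-1})$ is $g$, whence $t_ngt_n^{-1}>h$. The union of these
orders is as required.
\end{proof}

\subsection{Ladders}
A \emph{$2$-ladder} is a lattice in which all principal ideals are finite and
no element has more than two lower covers. The first part of the next
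proposition is due to S.Z. Ditor~\cite{Ditor} and H. Dobbertin~\cite{Dobb}
(see also \cite[Section~2]{GLW}). The second is due to Ju.L. Ershov and
P. Pudl\'ak (see \cite[Fact~4]{Pudlak}).

\begin{proposition}\label{P:ladder}\hfill
\begin{enumerate}
\item Some $2$-ladder has exactly $\aleph_1$ elements.
\item A distributive \jz-semilattice is the directed union of its finite
distributive \jz-subsemilattices.
\end{enumerate}
\end{proposition}

\section{Proving Theorem~\ref{T:square}}\label{S:square}

\subsection{Two incompatible configurations}
Let $G$ be an $\ell$-group, and let $a_1$, $a_2$, $a_3$, $b\in G^+$. We say
that the quadruple $(a_1,a_2,a_3,b)$ has \emph{type I}, if
\[
a_1\preceq_{b^\perp}a_i,\quad\text{for }i=1,2,3.
\]
It has \emph{type II}, if
\[
a_j\perp a_l\quad\text{and}\quad a_i\preceq_{a_j^\perp\cap a_l^\perp}b,
\quad\text{whenever }\{i,j,l\}=\{1,2,3\}.
\]
Each type is witnessed by finitely many conjugating elements satisfying
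finitely many $\ell$-group equations. In particular, $\ell$-homomorphisms
preserve both types.

\begin{lemma}\label{L:clash}
If $(a_1,a_2,a_3,b)$ has both type I and type II, then $a_1=e$.
\end{lemma}

\begin{proof}
By Holland's Theorem, we may regard $G$ as an $\ell$-group of automorphisms of
a chain $T$. We make two observations.

First, disjoint elements cannot move the same point. Indeed, if $g$ and $h$
both move $x$, then $|g|(x)>x$ and $|h|(x)>x$, so $(|g|\wedge|h|)(x)>x$.

Second, if $a\preceq_F c$ and $a$ moves $x$, then $c$ moves $f^{-1}(x)$, for
some $f\in F$. Otherwise, all the conjugates $fcf^{-1}$ with $f\in F$ would fix
$x$, and so would their products, giving $x\leq a(x)\leq x$.

Now assume that $a_1$ moves a point $x$. By type I, there are
$f_1$, $f_2$, $f_3\in b^\perp$ such that $a_i$ moves $y_i=f_i^{-1}(x)$. The
$a_i$ are pairwise disjoint, so the three points $y_i$ are distinct. Choose the
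indices $i$, $j$, $l$ so that
\[
y_j<y_i<y_l.
\]
By type II, there is a $g\in a_j^\perp\cap a_l^\perp$ such that $b$ moves
$z=g^{-1}(y_i)$. Since $g$ fixes $y_j$ and $y_l$, we have $y_j<z<y_l$. Since
$f_j$ and $f_l$ are disjoint from $b$, they fix $z$. Therefore,
\[
x=f_j(y_j)<f_j(z)=z=f_l(z)<f_l(y_l)=x,
\]
which is absurd.
\end{proof}

\subsection{Reading the types off the ideal lattice}

\begin{lemma}\label{L:local}
Let $I$ be an ideal of $G$ that has a complement in $\Id G$. If
$a$, $b\in G^+$ and $a\in I\cap\gen{b}$, then $a\preceq_I b$.
\end{lemma}

\begin{proof}
Write $G=I\times I'$, and choose $h_1,\dots,h_n\in G$ with
$a\leq\prod_k h_kbh_k^{-1}$. Let $f_k$ be the component of $h_k$ in $I$. Then
$a\leq\prod_k f_kbf_k^{-1}$. Indeed, in the factor $I$ the inequality has not
changed, while in the factor $I'$ its left side is $e$ and its right side is
at least $e$.
\end{proof}

\begin{lemma}\label{L:types}
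Let $k\in\{1,2\}$, let $G$ be an $\ell$-group, and let
$a_1$, $a_2$, $a_3$, $b\in G^+$. Assume that an isomorphism $\Idc G\to S_k$
sends $\gen{a_i}$ to $\varphi_k(\ba_i)$, for $i=1,2,3$, and $\gen{b}$ to
$\varphi_k(\bb)$. Then $(a_1,a_2,a_3,b)$ has type I if $k=1$, and type II if
$k=2$.
\end{lemma}

\begin{proof}
As $\Idc G$ is finite, it equals $\Id G$, so every ideal has a complement.

Let $k=1$. The $a_i$ all generate the same ideal $I$, and
$I\cap\gen{b}=\{e\}$. Lemma~\ref{L:local} gives $a_1\preceq_I a_i$, and
$I\subseteq b^\perp$.

Let $k=2$ and $\{i,j,l\}=\{1,2,3\}$. The ideals $\gen{a_1}$, $\gen{a_2}$,
$\gen{a_3}$ have pairwise trivial intersections. Hence $a_j\perp a_l$, and the
ideal $I=\gen{a_i}$ is contained in $a_j^\perp\cap a_l^\perp$. Since
$\gen{b}=G$, Lemma~\ref{L:local} gives $a_i\preceq_I b$.
\end{proof}

\subsection{The square}
Suppose that a commutative square with corners $G_0$, $G_1$, $G_2$, $G_3$ is
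mapped by $\Idc$ to an isomorphic copy of \eqref{E:square}. Pick
$a_1$, $a_2$, $a_3$, $b\in G_0^+$ whose ideals correspond to $\ba_1$, $\ba_2$,
$\ba_3$, $\bb$. By Lemma~\ref{L:types}, the image of this quadruple in $G_1$
has type I, and its image in $G_2$ has type II. So its image in $G_3$ has both
types, and by Lemma~\ref{L:clash}, the image of $a_1$ in $G_3$ is~$e$. But
this image generates the ideal corresponding to $\psi_1\varphi_1(\ba_1)=1$.
This contradiction establishes Theorem~\ref{T:square}.

\section{Proving Theorem~\ref{T:no}}\label{S:no}

\subsection{The semilattice}\label{S:condensate}
Let $*$ be a symbol that is not an ordinal, and put
\[
W=(\omega\cup\{*\})\times(\omega_1\cup\{*\}).
\]
For $u$, $v\in W$, write $u\trianglelefteq v$, if $u$ is obtained from $v$ by
replacing some (possibly none) of its coordinates by $*$. For $n<\omega$ and
$\xi<\omega_1$, put
\[
S_{(*,*)}=S_0,\qquad S_{(n,*)}=S_1,\qquad S_{(*,\xi)}=S_2,\qquad
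S_{(n,\xi)}=S_3.
\]
For $u\trianglelefteq v$, the square \eqref{E:square} supplies a map
$\theta_{uv}\colon S_u\to S_v$, which is the identity if $u=v$. These maps
compose: $\theta_{vw}\theta_{uv}=\theta_{uw}$.

Let $M\subseteq\omega$ and $N\subseteq\omega_1$ be finite, and put
$W_{MN}=(M\cup\{*\})\times(N\cup\{*\})$. For $v\in W$, let $v_{MN}$ be the
$\trianglelefteq$-largest element of $W_{MN}$ below $v$. Define
\[
S_{MN}=\Bigl\{\,s\in\prod_{v\in W}S_v\Bigm|
s(v)=\theta_{uv}(s(u))\text{ whenever }v\in W\text{ and }u=v_{MN}\,\Bigr\}.
\]
This is a \jzu-subsemilattice of the product, and restriction to $W_{MN}$ is an
isomorphism
\begin{equation}\label{E:restr}
S_{MN}\cong\prod_{u\in W_{MN}}S_u.
\end{equation}
So $S_{MN}$ is a finite Boolean lattice. Since the $\theta_{uv}$ compose,
$S_{MN}$ increases with $M$ and $N$. Hence the union $S$ of all the $S_{MN}$ is
a distributive \jzu-semilattice, and $|S|=\aleph_1$. We let $D$ be the ideal
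lattice of $S$.

\subsection{The quotients}
Assume that $\Id G\cong D$, for an $\ell$-group $G$. We fix an isomorphism
$\Idc G\to S$, and we denote by $\val{g}\in S$ the image of $\gen{g}$. For
$v\in W$, let
\[
P_v=\{\,g\in G\mid\val{g}(v)=0\,\}.
\]
It is the ideal of $G$ that corresponds to the ideal
$\{\,s\in S\mid s(v)=0\,\}$ of $S$.

\begin{lemma}\label{L:quot}
The rule $\gen{gP_v}\mapsto\val{g}(v)$ defines an isomorphism from
$\Idc(G/P_v)$ onto $S_v$.
\end{lemma}

\begin{proof}
For $g$, $h\in G$, the containment $\gen{gP_v}\subseteq\gen{hP_v}$ means that
$g\in\gen{h}\vee P_v$, that is,
\begin{equation}\label{E:quot}
\val{g}\leq\val{h}\vee r,\quad\text{for some }r\in S\text{ with }r(v)=0.
\end{equation}
This implies that $\val{g}(v)\leq\val{h}(v)$. Conversely, assume the latter
inequality. Choose $M$ and $N$ such that $v\in W_{MN}$ and
$\val{g}$, $\val{h}\in S_{MN}$. By \eqref{E:restr}, some $r\in S_{MN}$ takes
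the value $0$ at $v$ and the value $1$ at all other points of $W_{MN}$, and
this $r$ satisfies \eqref{E:quot}. So the rule defines an order-embedding. It
is onto, again by \eqref{E:restr}.
\end{proof}

\begin{lemma}\label{L:spread}
Let $g\in G$.
\begin{enumerate}
\item If $g\in P_{(n,*)}$, then $g\in P_{(n,\xi)}$, for all but finitely many
$\xi<\omega_1$.
\item If $g\in P_{(*,\xi)}$, then $g\in P_{(n,\xi)}$, for all but finitely many
$n<\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $M$ and $N$ with $n\in M$ and $\val{g}\in S_{MN}$. If
$\xi\notin N$, then
\[
\val{g}(n,\xi)=\psi_1\bigl(\val{g}(n,*)\bigr)=0.
\]
The proof of (2) is symmetric.
\end{proof}

\subsection{The contradiction}
Choose $a_1$, $a_2$, $a_3$, $b\in G^+$ so that $\val{a_i}$ and $\val{b}$ are
the elements of $S_{\varnothing\varnothing}$ whose values at $(*,*)$ are
$\ba_i$ and $\bb$, respectively. Put $\mathbf{x}=(a_1,a_2,a_3,b)$.

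Let $n<\omega$. By Lemmas~\ref{L:quot} and~\ref{L:types}, the image of
$\mathbf{x}$ in $G/P_{(n,*)}$ has type~I. Choose preimages in $G$ of the
finitely many witnesses. Each of the finitely many equations that they satisfy
says that a certain element of $G$ belongs to $P_{(n,*)}$. So by
Lemma~\ref{L:spread}(1), there is a finite set $N_n\subseteq\omega_1$ such that
\[
\text{the image of }\mathbf{x}\text{ in }G/P_{(n,\xi)}\text{ has type I, for
all }\xi\notin N_n.
\]
In the same way, for each $\xi<\omega_1$, there is a finite set
$M_\xi\subseteq\omega$ such that
\[
\text{the image of }\mathbf{x}\text{ in }G/P_{(n,\xi)}\text{ has type II, for
all }n\notin M_\xi.
\]
The union of all the $N_n$ is countable. Pick $\xi<\omega_1$ outside it, and
then pick $n\notin M_\xi$. The image of $\mathbf{x}$ in $G/P_{(n,\xi)}$ has
both types, so $a_1\in P_{(n,\xi)}$, by Lemma~\ref{L:clash}. However,
$\val{a_1}(n,\xi)=\psi_1\varphi_1(\ba_1)=1$. Thus $G$ does not exist, and
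Theorem~\ref{T:no} is proved.

\section{Proving Theorem~\ref{T:action}}\label{S:action}

The group $A$ will consist of continuous functions on a Boolean space. So we
work with spaces, and the arrows point in the direction opposite to that of
Section~\ref{S:intro}.

\subsection{Product maps}
Let $C$ be the Cantor set. A continuous map $f\colon Y\to X$ between compact
Hausdorff spaces is a \emph{product map}, if some homeomorphism
$Y\cong X\times C$ turns $f$ into the first projection. A homeomorphism
$\delta$ of $Y$ \emph{lifts} a homeomorphism $\gamma$ of $X$ along a map $f$,
if $f\delta=\gamma f$. We shall use four facts.

\begin{itemize}
\item[(P1)] A composite of two product maps is a product map.
\item[(P2)] The pullback of a product map along a continuous map is a product
map.
\item[(P3)] Let $f\colon Y\to X$ be onto, and let $Y$ be partitioned into
finitely many clopen sets $Y_k$. If $f$ restricts to a product map from each
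$Y_k$ onto a clopen subset $X_k$ of $X$, then $f$ is a product map.
\item[(P4)] Every homeomorphism of $X$ has a lift along every product map
onto $X$.
\end{itemize}

Here (P1) holds because $C\times C\cong C$, (P2) is immediate, and for (P4) we
let the homeomorphism act on the first factor of $X\times C$. For (P3), let $Z$
be an atom of the Boolean algebra generated by the $X_k$. Over $Z$, the map $f$
is the projection from $Z\times C'$, where $C'$ is a disjoint union of finitely
many copies of $C$, and there is at least one copy. Thus $C'\cong C$. These
finitely many homeomorphisms $f^{-1}(Z)\cong Z\times C$ combine to a
homeomorphism $Y\cong X\times C$.

\subsection{Fibrations}
In this subsection and the next, the letters $E$, $F$, $H$ stand for finite
distributive lattices with $0\neq1$. We write $E\leq F$, if $E$ is a
\jzu-subsemilattice of $F$. Meets need not be preserved.

An \emph{$E$-space} is a space $X$ together with a partition into clopen sets
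$X^p$, for $p\in\J(E)$, each homeomorphic to $C$. A \emph{symmetry} of $X$ is a
homeomorphism that maps every $X^p$ onto itself. If $E\leq F$ and $q\in\J(F)$,
we put
\[
X^{[q]}=\bigcup\{\,X^p\mid p\in\J(E),\ q\leq p\,\}.
\]
This set is nonempty, since $q$ is join-prime and $q\leq1=\bigvee\J(E)$. So it
is homeomorphic to $C$. Every symmetry maps it onto itself.

Let $E\leq F$, let $X$ be an $E$-space, and let $Y$ be an $F$-space. We call
$f\colon Y\to X$ a \emph{fibration}, if it restricts to a product map
$Y^q\to X^{[q]}$, for every $q\in\J(F)$. A fibration is onto, because every
$p\in\J(E)$ lies above some $q\in\J(F)$. For given $X$ and $F$, a fibration
always exists: let $Y$ be the disjoint union of the spaces
$Y^q=X^{[q]}\times C$.

\begin{lemma}\label{L:fib}
Let $E\leq F\leq H$, and let $f\colon Y\to X$ be a fibration from an $F$-space
to an $E$-space.
\begin{enumerate}
\item For every $r\in\J(H)$, the map $f$ restricts to a product map
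$Y^{[r]}\to X^{[r]}$.
\item If $g\colon Z\to Y$ is a fibration from an $H$-space, then $fg$ is a
fibration.
\item Every symmetry of $X$ lifts along $f$ to a symmetry of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in\J(E)$ and $r\in\J(H)$. Since $p$ is a join of elements of $\J(F)$ and
$r$ is join-prime in $H$, we have $r\leq p$ if and only if $r\leq q\leq p$, for
some $q\in\J(F)$. Hence
\[
X^{[r]}=\bigcup\{\,X^{[q]}\mid q\in\J(F),\ r\leq q\,\}.
\]
As $Y^{[r]}$ is the disjoint union of the corresponding sets $Y^q$, statement
(1) follows from (P3). Statement (2) follows from (1) and (P1). For (3), apply
(P4) to each of the maps $Y^q\to X^{[q]}$.
\end{proof}

\subsection{Amalgamation}
As in~\cite{GLW}, we amalgamate separately at each join-irreducible element of
the target lattice.

\begin{theorem}\label{T:amalg}
Let $E_0\leq E_k\leq E$, for $k=1,2$. Let $X_k$ be an $E_k$-space, for
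$k=0,1,2$, and let $f_1\colon X_1\to X_0$ and $f_2\colon X_2\to X_0$ be
fibrations. Then there are an $E$-space $X$ and fibrations
$h_k\colon X\to X_k$, for $k=1,2$, such that $f_1h_1=f_2h_2$ and the following
statements hold:
\begin{enumerate}
\item Every symmetry of $X_1$, and every symmetry of $X_2$, lifts to a symmetry
of $X$.
\item If symmetries $\gamma_1$ of $X_1$ and $\gamma_2$ of $X_2$ lift the same
symmetry of $X_0$, then a single symmetry of $X$ lifts both $\gamma_1$ and
$\gamma_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $r\in\J(E)$, put
\[
X^r=\{\,(x_1,x_2)\in X_1^{[r]}\times X_2^{[r]}\mid f_1(x_1)=f_2(x_2)\,\}.
\]
Let $X$ be the disjoint union of the $X^r$, and let $h_k$ be the $k$th
projection on each of them. Then $f_1h_1=f_2h_2$.

By Lemma~\ref{L:fib}(1), both maps $X_k^{[r]}\to X_0^{[r]}$ are product maps.
Each of the projections $X^r\to X_k^{[r]}$ is the pullback of one of these two
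maps along the other, so it is a product map, by (P2). In particular,
$X^r\cong X_1^{[r]}\times C\cong C$. Thus $X$ is an $E$-space, and $h_1$, $h_2$
are fibrations.

Statement (1) is Lemma~\ref{L:fib}(3). For (2), the rule
$(x_1,x_2)\mapsto(\gamma_1(x_1),\gamma_2(x_2))$ defines a homeomorphism of each
$X^r$, and together these form the required symmetry.
\end{proof}

\subsection{The inverse system}
Let $D$ be as in Theorem~\ref{T:action}. Let $K$ be its semilattice of compact
elements, and let $S=K\cup\{1\}$, where $1$ is a new largest element. Then $S$
is a distributive \jzu-semilattice with $0\neq1$ and $|S|\leq\aleph_1$.

Take a $2$-ladder $\Lambda$ of cardinality $\aleph_1$ and a map $i\mapsto s_i$
from $\Lambda$ onto $S$. Since its principal ideals are finite, $\Lambda$ is
well-founded, has a least element, and has no maximal element. By
Proposition~\ref{P:ladder}(2), we can choose recursively finite distributive
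\jz-subsemilattices $E_i$ of $S$ such that $E_i$ contains $1$, $s_i$, and all
$E_j$ with $j<i$. Then $E_j\leq E_i$, for $j\leq i$, and $S$ is the union of
the $E_i$.

Fix pairwise disjoint, countably infinite sets of symbols $\Sigma_i$, for
$i\in\Lambda$. By recursion on $i$, we define an $E_i$-space $X_i$, fibrations
$f_{ij}\colon X_i\to X_j$, for $j<i$, and a symmetry $\gamma_i$ of $X_i$, for
every symbol $\gamma\in\bigcup_{m\leq i}\Sigma_m$. We let $f_{ii}$ be the
identity, and we require:

\begin{itemize}
\item[(a)] $f_{jm}f_{ij}=f_{im}$, whenever $m\leq j\leq i$.
\item[(b)] $\gamma_i$ lifts $\gamma_j$ along $f_{ij}$, whenever
$m\leq j\leq i$ and $\gamma\in\Sigma_m$.
\item[(c)] If $p\in\J(E_i)$ and $U$ is a nonempty open subset of $X_i^p$, then
the sets $\gamma_i(U)$, for $\gamma\in\Sigma_i$, cover $X_i^p$.
\end{itemize}

Once $X_i$ is known, (c) is easily arranged. Identify every $X_i^p$ with the
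compact group $(\ZZ/2\ZZ)^\omega$, and let the symbols of $\Sigma_i$ name the
translations by the finitely supported sequences. These sequences are dense, so
(c) holds. It remains to define $X_i$, the maps $f_{ij}$, and the action of the
symbols in $\Sigma_m$, for $m<i$.

If $i$ is the least element of $\Lambda$, we take $X_i=\J(E_i)\times C$.

If $i$ has a single lower cover $i_1$, we choose an $E_i$-space $X_i$ with a
fibration $h_1\colon X_i\to X_{i_1}$. Every $j<i$ satisfies $j\leq i_1$, and we
put $f_{ij}=f_{i_1j}h_1$. For $\gamma\in\Sigma_m$ with $m<i$, we let $\gamma_i$
be a symmetry lifting $\gamma_{i_1}$. Lemma~\ref{L:fib} justifies these
definitions, and (a), (b) are clear.

Finally, let $i$ have two lower covers $i_1$ and $i_2$, and put
$i_0=i_1\wedge i_2$. Then $i_0<i_1$ and $i_0<i_2$. Apply Theorem~\ref{T:amalg}
to $f_{i_1i_0}$ and $f_{i_2i_0}$, with $E=E_i$, to get $X_i$ and
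$h_k\colon X_i\to X_{i_k}$. For $j<i$, pick $k$ with $j\leq i_k$, and put
$f_{ij}=f_{i_kj}h_k$. This is a fibration, by Lemma~\ref{L:fib}(2). If both
values of $k$ are possible, then $j\leq i_0$, and
\[
f_{i_1j}h_1=f_{i_0j}f_{i_1i_0}h_1=f_{i_0j}f_{i_2i_0}h_2=f_{i_2j}h_2.
\]
So the choice of $k$ does not matter, and (a) follows.

Now let $\gamma\in\Sigma_m$, with $m<i$. If $m\leq i_0$, then $\gamma_{i_1}$
and $\gamma_{i_2}$ both lift $\gamma_{i_0}$, and Theorem~\ref{T:amalg}(2) gives
a common lift $\gamma_i$. Otherwise, $m\leq i_k$ for exactly one $k$, and
Theorem~\ref{T:amalg}(1) gives a lift $\gamma_i$ of $\gamma_{i_k}$. In both
cases, $\gamma_i$ lifts $\gamma_{i_k}$ for \emph{every} $k$ with $m\leq i_k$.
To verify (b), let $m\leq j<i$, and pick $k$ with $j\leq i_k$. Then $\gamma_i$
lifts $\gamma_{i_k}$, which lifts $\gamma_j$. The recursion is complete.

\subsection{The limit}\label{S:limit}
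Let $X$ be the inverse limit of the $X_i$, with projections
$f_i\colon X\to X_i$. By compactness, every $f_i$ is onto, and every clopen
subset of $X$ has the form $f_i^{-1}(U)$, for some $i$ and some clopen
$U\subseteq X_i$. Let $B$ be the Boolean algebra of clopen subsets of $X$.

A symbol $\gamma\in\Sigma_m$ acts on all $X_i$ with $i\geq m$, and these
indices are cofinal. So by (b), it defines a homeomorphism of $X$. In this way,
the free group $\Gamma$ on $\bigcup_{i\in\Lambda}\Sigma_i$, which has rank
$\aleph_1$, acts on $X$.

\begin{lemma}\label{L:measure}
There is a surjective \jz-homomorphism $\mu\colon B\to S$ such that, for all
$U$, $V\in B$, we have $\mu(U)\leq\mu(V)$ if and only if $U$ is covered by
finitely many sets $\gamma(V)$, with $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
For a clopen set $U\subseteq X_j$, put
\[
\mu_j(U)=\bigvee\{\,p\in\J(E_j)\mid U\cap X_j^p\neq\varnothing\,\}.
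\]
Then $\mu_j$ is a \jz-homomorphism onto $E_j$, and it is invariant under all
symmetries. Let $j<i$ and $q\in\J(E_i)$. Since $f_{ij}$ maps $X_i^q$ onto
$X_j^{[q]}$ and $q$ is join-prime in~$E_i$,
\begin{equation}\label{E:meets}
f_{ij}^{-1}(U)\cap X_i^q\neq\varnothing
\iff U\cap X_j^{[q]}\neq\varnothing
\iff q\leq\mu_j(U).
\end{equation}
Hence $\mu_i(f_{ij}^{-1}(U))=\mu_j(U)$. So the rule $\mu(f_j^{-1}(U))=\mu_j(U)$
defines a surjective \jz-homomorphism $\mu\colon B\to S$. It is invariant under
the generators of $\Gamma$, thus under $\Gamma$. This gives the ``if'' part.

Conversely, let $\mu(U)\leq\mu(V)$. Write $U=f_j^{-1}(U')$ and
$V=f_j^{-1}(V')$, with $U'$ and $V'$ clopen in $X_j$, and pick $i>j$. By
\eqref{E:meets}, every $X_i^q$ that meets $f_{ij}^{-1}(U')$ also meets
$f_{ij}^{-1}(V')$. By (c) and compactness, finitely many sets
$\gamma_i(f_{ij}^{-1}(V'))$, with $\gamma\in\Sigma_i$, cover
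$f_{ij}^{-1}(U')$. Taking inverse images under $f_i$, we get the conclusion.
\end{proof}

Let $C(X,\ZZ)$ be the abelian $\ell$-group of continuous functions $X\to\ZZ$.
The group $\Gamma$ acts on it by $\gamma(a)=a\circ\gamma^{-1}$. For
$a\in C(X,\ZZ)$, the set $\supp a=\{\,y\in X\mid a(y)\neq0\,\}$ is clopen, and
we put $\nu(a)=\mu(\supp a)$. Define
\[
A=\{\,a\in C(X,\ZZ)\mid\nu(a)\in K\,\}
\quad\text{and}\quad
A_x=\{\,a\in A\mid\nu(a)\leq x\,\},\quad\text{for }x\in D.
\]
Since $K$ is an ideal of $S$, the set $A$ is a $\Gamma$-invariant ideal of
$C(X,\ZZ)$, and every $A_x$ is a $\Gamma$-invariant ideal of $A$. We have
$|A|\leq\aleph_1$, because $|B|\leq\aleph_1$. As $\nu$ maps $A$ onto $K$, the
map $x\mapsto A_x$ is an order-embedding.

Let $I$ be any $\Gamma$-invariant ideal of $A$. The set $\nu(I)$ is directed,
since $\nu(|a|\vee|b|)=\nu(a)\vee\nu(b)$. Let $x$ be its join in $D$; then
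$I\subseteq A_x$. If $a\in A_x$, then $\nu(a)$ is compact, so
$\nu(a)\leq\nu(b)$, for some $b\in I$. By Lemma~\ref{L:measure}, there are
$\gamma^{(1)},\dots,\gamma^{(n)}\in\Gamma$ such that the sets
$\gamma^{(k)}(\supp b)$ cover $\supp a$. Since $a$ is bounded,
\[
|a|\leq m\bigl(\gamma^{(1)}(|b|)+\dots+\gamma^{(n)}(|b|)\bigr),
\]
for some positive integer $m$, whence $a\in I$. Thus $I=A_x$, and the proof of
Theorem~\ref{T:action} is finished.

\section{Proving Theorem~\ref{T:yes}}\label{S:yes}

\subsection{The representation}
Take $A$ and $\Gamma$ from Theorem~\ref{T:action}, and order $\Gamma$ as in
Lemma~\ref{L:free}. Let $G=A\rtimes\Gamma$ be the semidirect product; it has
cardinality~$\aleph_1$. We regard $A$ as a subgroup of $G$, and we write
$\bar g$ for the image of $g\in G$ in $\Gamma$. Put
\[
G^+=A^+\cup\{\,g\in G\mid\bar g>e\,\}.
\]
Since $\Gamma$ acts by $\ell$-automorphisms, $G^+$ is closed under products and
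under conjugation, and it meets its inverse only in $e$. So $G$ is a partially
ordered group. Elements of different cosets of $A$ compare as their images in
$\Gamma$ do, and each coset is order-isomorphic to $A$. Hence $G$ is an
$\ell$-group, and $A$ is a proper ideal of~$G$.

Let $I$ be an ideal of $G$ not contained in $A$. It contains an element $g$
with $\bar g>e$. Let $h\in G^+$. By Lemma~\ref{L:free}, some conjugate of
$\bar g$ is greater than $\bar h$. So some conjugate of $g$ is greater than
$h$, and $h\in I$. Therefore, $I=G$.

Thus the proper ideals of $G$ are those contained in $A$. As $A$ is abelian,
these are exactly the $\Gamma$-invariant ideals of $A$. We conclude that
$\Id G\cong D^\top$.

To see that $G$ is normal-valued, let $x$, $y\in G^+$. If both lie in $A$, then
they commute, and $xy\leq y^2x^2$. Otherwise, let $z$ be the larger of $\bar x$
and $\bar y$; then $z>e$ and
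\[
\bar x\bar y\leq z^2\leq\bar y^2\bar x^2.
\]
The first inequality is strict if $\bar x\neq\bar y$, and the second is strict
if $\bar x=\bar y$. So $xy<y^2x^2$.

\subsection{The bound}
Let $D$ be the lattice in part (2) of the
R\r u\v zi\v cka--T\r uma--Wehrung Theorem, and assume that
$\Id G\cong D^\top$, for an $\ell$-group $G$. Let $M$ be the largest proper
ideal of $G$. Expand the $\ell$-group $M$ by the unary operations
$x\mapsto gxg^{-1}$, for $g\in G$. The congruences of this algebra correspond
to the ideals of $G$ contained in $M$, so they form a lattice isomorphic to
$D$. They permute, since they are group congruences. This contradicts the
choice of $D$, and Theorem~\ref{T:yes} follows.

\section{Discussion}

\subsection{Theorems~\ref{T:square} and~\ref{T:no}}
Both results depend on the lattice operations being preserved. The square
\eqref{E:square} is induced by the following commutative square of
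order-preserving homomorphisms between $\ZZ^4$, $\ZZ^2$, $\ZZ^3$, and $\ZZ$:
\begin{align*}
(x_1,x_2,x_3,y)&\mapsto(x_1+x_2+x_3,\,y), & (u,v)&\mapsto u+3v,\\
(x_1,x_2,x_3,y)&\mapsto(x_1+y,\,x_2+y,\,x_3+y), &
(w_1,w_2,w_3)&\mapsto w_1+w_2+w_3.
\end{align*}
Applied to this square, the construction of Section~\ref{S:condensate} gives a
directed union of groups $\ZZ^n$, that is, a dimension group. Its lattice of
directed convex subgroups is the lattice $D$ of Theorem~\ref{T:no}. So our
example is of a different nature from that of F. Wehrung~\cite{Exch}, which
also has $\aleph_1$ compact elements and is not the ideal lattice of any
dimension group.

\begin{problem}
Which commutative squares of finite distributive \jz-semilattices are induced
by commutative squares of $\ell$-groups?
\end{problem}

\subsection{Theorem~\ref{T:action}}
For lattice-ordered rings, no extra element is needed. An \emph{$\ell$-ideal}
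of such a ring is a ring ideal that is also a convex $\ell$-subgroup.

\begin{corollary}
Every distributive algebraic lattice with at most $\aleph_1$ compact elements
is isomorphic to the lattice of $\ell$-ideals of a lattice-ordered ring.
\end{corollary}

\begin{proof}
The group $A$ of Section~\ref{S:limit} is a ring under pointwise
multiplication, and each $A_x$ is a ring ideal. Let
$R=\bigoplus_{\gamma\in\Gamma}Au_\gamma$, with the product
$(au_\gamma)(bu_\delta)=a\gamma(b)u_{\gamma\delta}$ and the coefficientwise
order. Then $R$ is a lattice-ordered ring, and each set
$\bigoplus_\gamma A_xu_\gamma$ is an $\ell$-ideal.

Conversely, an $\ell$-ideal $I$ is the sum of the sets $I\cap Au_\gamma$, by
convexity. For $a\in A$, let $\chi\in A$ be the characteristic function of
$\supp a$. Then
\[
au_\gamma=(au_e)(\chi u_\gamma),\quad
au_e=(au_\gamma)(\gamma^{-1}(\chi)u_{\gamma^{-1}}),\quad
\gamma(a)u_\gamma=(\gamma(\chi)u_\gamma)(au_e).
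\]
These equations show that $\{\,a\in A\mid au_\gamma\in I\,\}$ does not depend
on $\gamma$ and is a $\Gamma$-invariant ideal of $A$. So it equals some $A_x$,
and $I=\bigoplus_\gamma A_xu_\gamma$.
\end{proof}

Lattice-ordered rings have permutable congruences, so the bound $\aleph_1$ is
again sharp.

\subsection{Theorem~\ref{T:yes}}
If $D$ is the lattice of Theorem~\ref{T:no}, then $D^\top$ is the ideal lattice
of an $\ell$-group and $D$ is not. So the class of ideal lattices of
$\ell$-groups is not closed under passing to an interval $[0,c]$, even for
compact $c$.

\begin{problem}
Describe the distributive algebraic lattices with $\aleph_1$ compact elements
that are ideal lattices of $\ell$-groups.
\end{problem}

Our amalgamation imposes no relations between the automorphisms that come from
the two sides, and the resulting $\ell$-group contains a free group of
rank~$\aleph_1$.

\begin{problem}
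Does Theorem~\ref{T:yes} remain true in some variety of $\ell$-groups properly
contained in the variety of normal-valued $\ell$-groups?
\end{problem}

\end{document}
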